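\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\def\E{\mathop{\mathbb{E}}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\newcommand{\on}{\{\pm 1\}}
\newcommand{\VSTAT}{\mbox{\rm VSTAT}}
\newcommand{\MVSTAT}{\mbox{\rm MVSTAT}}
\newcommand{\SAMPLE}{\mbox{\rm 1-STAT}}
\newcommand{\MSAMPLE}{\mbox{\rm 1-MSTAT}}
\newcommand{\paramini}[1]{\smallskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Short Proof of the Statistical Query Lower Bound\\ for Planted Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random $k$-SAT formulas with a planted assignment can be hard to tell from uniformly random ones long after the assignment is statistically determined. Feldman, Perkins and Vempala proved this for statistical algorithms, with nearly tight bounds in terms of the complexity $r$ of the planting distribution. Their proof uses a decomposition into XOR instances, a tail bound for polynomials, a notion of statistical dimension and three simulations between oracles.

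We give a short, self-contained proof of their theorem for all of its oracles and its whole range of parameters. It rests on one moment inequality for the $\chi^2$ divergence between the planted and uniform answers to a query. The argument also removes a logarithmic loss: an algorithm that sees an adaptively chosen $L$-valued function of each of $m$ clauses needs $mL=\Omega_k(n^r)$, where the earlier bound was $\Omega_k((n/\log n)^r)$. This is optimal for $L=2$. The same proof covers Goldreich's planted $k$-CSP.
\end{abstract}

\section{Introduction}

Planted satisfiability is a standard source of problems that appear to be hard on average. An assignment $\sigma\in\on^n$ is hidden, and each $k$-clause is drawn with probability proportional to $Q(y)$, where $y\in\on^k$ lists the values of its literals under $\sigma$. The difficulty of the problem is governed by the least $r$ for which the distribution $Q$ is not $r$-wise uniform. Although $O(n\log n)$ clauses carry enough information to detect the planting, the known efficient algorithms for general $Q$ use about $n^{r/2}$ of them \cite{FPVpower}.

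Feldman, Perkins and Vempala \cite{FPV} explained this gap within the model of statistical algorithms \cite{Kearns,FGRVX}. Such an algorithm learns about the clause distribution only through an oracle, which either estimates the expectation of a function ($\VSTAT$, $\MVSTAT$) or evaluates a function on one fresh clause ($\SAMPLE$, $\MSAMPLE$). Here we give a much shorter proof of their lower bound.

\subsection{Summary of results}

Let $Q_\sigma$ be the planted distribution and $U_k$ the uniform distribution over $k$-clauses. In the \emph{decision problem}, a fair coin selects the input distribution to be either $U_k$ or $Q_\sigma$ for a uniformly random $\sigma$, and the algorithm must say which. Logarithms are to base $2$.

\begin{thm}\label{thm:intro}
For every $k$ there are $c_1,c_2>0$ with the following property. If $Q$ has complexity $r$, then a randomized statistical algorithm that solves the decision problem with probability at least $2/3$ needs, depending on its oracle,
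\begin{enumerate}
\item $m$ calls to $\MSAMPLE(L)$ with $mL\ge c_1n^r$;
\item more than $q$ calls to $\MVSTAT\bigl(L,\frac{c_2}{L}\cdot\frac{n^r}{(\log q)^r}\bigr)$, or to $\VSTAT\bigl(c_2\frac{n^r}{(\log q)^r}\bigr)$, for any $q\ge2$.
\end{enumerate}
\end{thm}

This contains the main theorem of \cite{FPV} (Theorem 3.1 there), which has $(n/\log n)^r$ in the first part and assumes $q\ge L$ in the second. Theorem~\ref{thm:main} gives explicit constants and bounds the advantage over guessing. We do not revisit the algorithms of \cite{FPV}.

\subsection{Overview of the technique}

The proof in \cite[Sections 5 and 7]{FPV} writes the effect of the planting on a query as a combination of its effects on projected queries in XOR instances of different lengths. It applies a quoted tail bound for polynomials to each, integrates the tails to bound a discrimination norm, and turns the resulting statistical dimension into a lower bound for $\VSTAT$. The remaining oracles are reached by simulating $\MVSTAT$ with $\VSTAT$, $\MSAMPLE$ with $\SAMPLE$, and $\SAMPLE$ with $\VSTAT$. The last simulation is quoted from \cite{FGRVX}.

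We keep the central idea of that proof, which is to view the expectation of a query as a polynomial in $\sigma$ and use hypercontractivity. Two changes make the rest unnecessary.

First, we expand the likelihood ratio of a \emph{fixed clause} in the variables $\sigma_i$. A monomial of degree $d$ occurs only if the clause contains all $d$ of its variables, an event of probability at most $(k/n)^d$. One use of Cauchy--Schwarz then produces the factor $n^{-r}$, for all degrees at once and without projecting the query.

Second, we measure a query by the $\chi^2$ divergence between its planted and uniform output distributions, a quantity that controls each oracle directly. Its mean gives the bound for $\MSAMPLE$, and its moment of order $\log q$ gives the bounds for $\VSTAT$ and $\MVSTAT$. The logarithm disappears from the first bound because no tail estimate is involved.

The entire proof is in Sections~\ref{sec:div} and~\ref{sec:lower}, including the case of hypercontractivity that we need. It assumes only Parseval's identity and the inequalities of Cauchy--Schwarz, H\"older, Minkowski and Markov.

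\subsection{Other related work}

\paramini{Statistical query lower bounds.}
Arguments based on pairwise correlations \cite{FGRVX,BBHLS} reach only $\VSTAT(n^{r/2})$ for this problem, as noted in \cite{FPV}. The method of \cite{FPV} was adapted to tensor PCA by Dudeja and Hsu \cite{DH}. Ahmadi et al.\ \cite{ABGHO} extended it to several planted solutions, keeping its statistical dimension and oracle reductions. We know of no earlier proof of the full theorem that avoids these. Answering queries according to the null distribution is the standard adversary strategy \cite{Kearns,FGRVX}. Combining it with a moment bound for a single query, with no dimension in between, is the approach of Diakonikolas, Kane, Ren and Sun \cite{DKRS} to a Gaussian problem.

\paramini{Inference with few bits per sample.}
Averaged $\chi^2$ divergences of single messages are a standard tool in this area, developed by Acharya, Canonne, Tyagi and their coauthors \cite{ACT,ACLST}. In Section~\ref{sec:sample} we add up such divergences along a run on the null distribution. Up to a constant, that step also follows from the approximate chain rule for Hellinger distance (Jayram \cite{Jayram}; see \cite[Lemma D.2]{FHQR}). We use an elementary identity in its place.

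\section{Definitions}

\subsection{Planted satisfiability}

We follow the notation of \cite{FPV}. Let $n\ge k$, and let $X_k$ be the set of ordered $k$-tuples of literals on distinct variables from $x_1,\dots,x_n$. For $C\in X_k$, let $V(C)\subseteq[n]$ index its variables, and let $\sigma(C)\in\on^k$ list the values of its literals under $\sigma$. Given a distribution $Q$ on $\on^k$, the distribution $Q_\sigma$ gives $C$ probability proportional to $Q(\sigma(C))$. As the signs in a clause vary, $\sigma(C)$ takes each value in $\on^k$ once. Hence
\begin{equation}\label{eq:ratio}
Q_\sigma(C)=2^kQ(\sigma(C))\,U_k(C).
\end{equation}

For a real function $F$ on a cube we write $F(\sigma)=\sum_A\hat F(A)\sigma^A$, where $\sigma^A=\prod_{i\in A}\sigma_i$, and $\|F\|_p=(\E_\sigma|F(\sigma)|^p)^{1/p}$ for uniform $\sigma$. The \emph{complexity} of $Q$ is the least size $r$ of a nonempty $S\subseteq[k]$ with $\hat Q(S)\ne0$.

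\subsection{Statistical algorithms}

A statistical algorithm makes adaptive calls to one of the oracles below, and must succeed however the oracle chooses among valid answers. Put
\[
\tau_t(p)=\max\Bigl\{1/t,\ \sqrt{p(1-p)/t}\Bigr\}.
\]

\begin{definition}[\cite{FGRVX,FPV}]
Let $D$ be the input distribution on $X_k$ and let $L\ge2$.
\begin{itemize}
\item $\MSAMPLE(L)$ receives $h:X_k\to[L]$ and reports $h(C)$ for a fresh $C\sim D$. The case $L=2$ is called $\SAMPLE$.
\item $\VSTAT(t)$ receives $h:X_k\to[0,1]$ and reports a number within $\tau_t(p)$ of $p=\E_D[h]$.
\item $\MVSTAT(L,t)$ receives $h:X_k\to[L]$ and a family $\mathcal S$ of subsets of $[L]$. It reports $v\in\R^L$ such that, for each $Z\in\mathcal S$, the sum $\sum_{\ell\in Z}v_\ell$ is within $\tau_t(p_Z)$ of $p_Z=\Pr_D[h(C)\in Z]$.
\end{itemize}
\end{definition}

In \cite{FPV} a call to $\MVSTAT$ costs $|\mathcal S|$. Our bound holds even if every call has unit cost and $\mathcal S$ contains all subsets. We assume $t\ge1$, since otherwise zero is always a valid answer and the oracle is useless.

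\section{Results}

\subsection{Lower bounds}

\begin{thm}\label{thm:main}
Let $Q$ have complexity $r$, and consider randomized algorithms for the decision problem.
\begin{enumerate}
\item With at most $m$ calls to $\MSAMPLE(L)$, the probability of success is at most
\[
\frac12+\sqrt{2^{k-1}mL\,(k/n)^r}.
\]
\item Let $q\ge2$ and $1\le t\le\frac{1}{2^{k+4}L}\bigl(\frac{n}{4k\log q}\bigr)^r$. There is a valid $\MVSTAT(L,t)$ oracle against which at most $q$ calls give probability of success at most $\frac12+\frac1{2q^2}$. The same holds for $\VSTAT(t)$, taking $L=2$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:intro} follows with $c_1=(2k)^{-k}/18$ and $c_2=(8k)^{-k}/32$, because $r\le k$ and $\frac12+\frac1{2q^2}<\frac23$.

\subsection{The divergence of a query}

To treat the oracles together, we regard a \emph{query with $L$ outcomes} as a list $h=(h_1,\dots,h_L)$ of functions $X_k\to[0,1]$ that sum to $1$. An $[L]$-valued function is represented by the indicators of its values, and a $\VSTAT$ query $g$ by the pair $(g,1-g)$.

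\begin{definition}
For a query $h$ let $u_\ell=\E_{U_k}[h_\ell]$ and $p_\ell=p_\ell(\sigma)=\E_{Q_\sigma}[h_\ell]$. The \emph{divergence} of $h$ is the function
\[
\chi^2_h(\sigma)=\sum_{\ell}\frac{(p_\ell(\sigma)-u_\ell)^2}{u_\ell}.
\]
An outcome with $u_\ell=0$ has $h_\ell\equiv0$, and we discard such outcomes throughout.
\end{definition}

The following bound is all that we need to know about planted satisfiability.

\begin{thm}\label{thm:div}
Let $Q$ have complexity $r$, and let $s\ge1$ be an integer with $\rho:=(2s-1)k/n\le1$. Every query $h$ with $L$ outcomes satisfies $\|\chi^2_h\|_s\le2^kL\rho^r$.
\end{thm}

We prove it in Section~\ref{sec:div} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:lower}.

\subsection{Corollaries and remarks}

Nothing in this subsection is used later.

\begin{cor}\label{cor:tight}
For fixed $Q$ of complexity $r$, the number of calls to $\SAMPLE$ needed to solve the decision problem with probability $2/3$ is $\Theta(n^r)$.
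\end{cor}
\begin{proof}
The lower bound is Theorem~\ref{thm:intro}. For the upper bound, take $|S|=r$ with $a=2^k\hat Q(S)\ne0$. The marginal of $Q$ on $S$ is $2^{-r}(1+ay^S)$. So the event that the literals in positions $S$ are $x_1,\dots,x_r$ has some probability $u\ge(2n)^{-r}$ under $U_k$, and probability $(1\pm a)u$ under each $Q_\sigma$. By Chebyshev's inequality, $O(1/(a^2u))$ calls tell these apart.
\end{proof}

\begin{rem}
The introduction of \cite{FPV} states the $\VSTAT$ bound without the constant $c_2$ that appears in the formal theorem there. The constant cannot be dropped. Let $k$ be odd and let $Q$ be concentrated on the all-true string, so that $r=1$. Pick a uniform $w\in\on^n$ and ask whether $w$ satisfies a majority of the literals of $C$. This event has probability $1/2$ under $U_k$. Under $Q_\sigma$ it has probability $1/2+a_kz/\sqrt n+O_k((1+z^2)/n)$, where $z=\langle\sigma,w\rangle/\sqrt n$ and $a_k=\Theta(\sqrt k)$. For fixed $q$ and large $n$, the tolerance of $\VSTAT(n/\log q)$ is at most $\frac12\sqrt{(\log q)/n}$. By the central limit theorem, the two ranges of valid answers are then disjoint with probability $\Omega(q^{-O(1/k)})$. Hence $O(q^{O(1/k)})$ calls suffice, which is $o(q)$ when $k$ is large.
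\end{rem}

\section{Divergence of Planted Satisfiability}\label{sec:div}

\noindent{\bf Proof overview:} Lemma~\ref{lem:bonami} bounds an even moment by a sum of squared Fourier coefficients, in which degree $d$ has weight $(2s-1)^d$. For the function $p_\ell-u_\ell$, Cauchy--Schwarz offsets this weight by $(k/n)^d$, and only degrees $d\ge r$ occur.

\smallskip
The lemma is due to Bonami \cite{Bonami}. We include the usual induction (cf.\ \cite[Chapter 9]{ODonnell}).

\begin{lem}\label{lem:bonami}
For $F:\on^n\to\R$ and an integer $s\ge1$, we have $\|F\|_{2s}^2\le\sum_A(2s-1)^{|A|}\hat F(A)^2$.
\end{lem}
\begin{proof}
The case $n=0$ is trivial. Otherwise write $F=G+\sigma_nH$, where $G$ and $H$ do not depend on $\sigma_n$. Note that $\binom{2s}{2j}=\binom sj\prod_{i=1}^j\frac{2s-2i+1}{2i-1}\le\binom sj(2s-1)^j$. Odd powers of $\sigma_n$ average to zero, so H\"older's inequality gives
\[
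\E[F^{2s}]=\sum_{j=0}^s\binom{2s}{2j}\E[G^{2s-2j}H^{2j}]
\le\sum_{j=0}^s\binom sj(2s-1)^j\|G\|_{2s}^{2s-2j}\|H\|_{2s}^{2j}.
\]
That is, $\|F\|_{2s}^2\le\|G\|_{2s}^2+(2s-1)\|H\|_{2s}^2$. Now apply the induction hypothesis, with $\hat G(A)=\hat F(A)$ and $\hat H(A)=\hat F(A\cup\{n\})$ for $A\subseteq[n-1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
For each clause $C$ let $f_C(\sigma)=Q_\sigma(C)/U_k(C)-1$, which equals $2^kQ(\sigma(C))-1$ by \eqref{eq:ratio}. Below, a random clause is always drawn from $U_k$. We use three facts.
\begin{enumerate}
\item[(a)] $\hat f_C(A)=0$ unless $A\subseteq V(C)$ and $|A|\ge r$. Indeed, $2^kQ-1$ has no monomials of degree below $r$, and the coordinates of $\sigma(C)$ are $\pm\sigma_i$ for distinct $i\in V(C)$.
\item[(b)] $\sum_A\hat f_C(A)^2\le2^k$. By Parseval's identity, the sum equals $\E_\sigma[f_C^2]=2^k\sum_yQ(y)^2-1$.
\item[(c)] $\Pr_C[A\subseteq V(C)]\le(k/n)^{|A|}$, since $V(C)$ is a uniform $k$-subset of $[n]$.
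\end{enumerate}
Fix an outcome $\ell$ and let $F(\sigma)=p_\ell(\sigma)-u_\ell=\E_C[h_\ell(C)f_C(\sigma)]$. By (a), Cauchy--Schwarz and (c),
\[
\hat F(A)^2=\Bigl(\E_C\bigl[\1_{A\subseteq V(C)}\cdot h_\ell(C)\hat f_C(A)\bigr]\Bigr)^2
\le(k/n)^{|A|}\,\E_C\bigl[h_\ell(C)^2\hat f_C(A)^2\bigr].
\]
Substitute this into Lemma~\ref{lem:bonami}. Using (a), (b), $\rho\le1$ and $h_\ell^2\le h_\ell$, we get
\[
\|F^2\|_s=\|F\|_{2s}^2\le\E_C\Bigl[h_\ell(C)^2\sum_{|A|\ge r}\rho^{|A|}\hat f_C(A)^2\Bigr]\le2^k\rho^ru_\ell .
\]
Thus each of the at most $L$ terms of $\chi^2_h$ has $s$-norm at most $2^k\rho^r$, and Minkowski's inequality completes the proof.
\end{proof}

\section{Planted $k$-CSPs}

The version of Goldreich's problem \cite{Goldreich} studied in \cite{FPV} is given by a function $P:\on^k\to[-1,1]$ whose lowest nonzero Fourier coefficient has degree $r\ge1$. A sample $C=(i_1,\dots,i_k,b)$ consists of a uniform tuple of distinct indices and a sign $b$ with conditional mean $P(\sigma_{i_1},\dots,\sigma_{i_k})$. Under the null distribution, $b$ is an independent uniform sign. The likelihood ratio minus one is therefore
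\[
f_C(\sigma)=b\,P(\sigma_{i_1},\dots,\sigma_{i_k}).
\]
This satisfies (a), (b) and (c) with $V(C)=\{i_1,\dots,i_k\}$, so Theorem~\ref{thm:div} holds with the same proof. The next section uses nothing else about the model. Hence Theorems~\ref{thm:intro} and~\ref{thm:main} hold for this problem too.

\section{Lower Bounds using Divergence}\label{sec:lower}

We now prove Theorem~\ref{thm:main}. The oracles below do not depend on the coins of the algorithm. By averaging over the coins, we may assume that the algorithm is deterministic.

\subsection{Lower bounds for $\VSTAT$ and $\MVSTAT$}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
On input $U_k$ the oracle answers a query $h$ with the vector $u$. On input $Q_\sigma$ it answers $u$ if $\chi^2_h(\sigma)\le1/(2t)$, and gives the exact vector $p$ otherwise. For $\VSTAT$ it reports the first coordinate.

To see that this is valid, suppose that $\chi^2_h(\sigma)\le1/(2t)$. For $Z\subseteq[L]$ let $u_Z$ and $p_Z$ be the sums of the coordinates in $Z$, and let $\delta=|p_Z-u_Z|$. Cauchy--Schwarz, and the fact that $x(1-x)$ is $1$-Lipschitz on $[0,1]$, give
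\[
\delta^2=\Bigl(\sum_\ell(\1_{\ell\in Z}-u_Z)(p_\ell-u_\ell)\Bigr)^2
\le u_Z(1-u_Z)\,\chi^2_h(\sigma)\le\frac{p_Z(1-p_Z)+\delta}{2t}.
\]
So $t\delta^2\le p_Z(1-p_Z)$ or $t\delta^2\le\delta$. In both cases $\delta\le\tau_t(p_Z)$.

Take $s=\lceil\log q\rceil$. Then $2sk\le4k\log q\le n$, where the second inequality follows from the assumed range of $t$. By Markov's inequality and Theorem~\ref{thm:div}, every fixed query satisfies
\[
\Pr_\sigma\Bigl[\chi^2_h(\sigma)>\frac1{2t}\Bigr]
\le\Bigl(2t\cdot2^kL\Bigl(\frac{4k\log q}{n}\Bigr)^r\Bigr)^s\le8^{-s}\le q^{-3}.
\]
The run on $U_k$ consists of at most $q$ fixed queries. For all but a $q^{-2}$ fraction of $\sigma$, each of them gets the same answer on input $Q_\sigma$. For these $\sigma$ the two runs coincide, so exactly one of them is correct. The probability of success is therefore at most $\frac12+\frac1{2q^2}$.
\end{proof}

\subsection{Lower bound for $\MSAMPLE$}\label{sec:sample}

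\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
We may assume that there are exactly $m$ calls. Run the algorithm on $U_k$, and independently draw a uniform $\sigma$. All expectations refer to this experiment. If the $j$th query is $h$ and its answer is $\ell$, put $\xi_j=p_\ell(\sigma)/u_\ell-1$. Given $\sigma$ and the earlier answers, $\xi_j$ has mean $0$ and second moment $\chi^2_h(\sigma)$. Since $h$ is independent of $\sigma$, Theorem~\ref{thm:div} with $s=1$ gives
\[
\E[\xi_j^2]\le\eta:=2^kL(k/n)^r.
\]

The likelihood ratio of the first $j$ answers, under $Q_\sigma$ against $U_k$, is $\Lambda_j=\prod_{i\le j}(1+\xi_i)$. It is nonnegative and has mean $1$. With $a=\Lambda_{j-1}$ we have $\Lambda_j=a+a\xi_j$, and hence the identity
\[
\frac1{1+\Lambda_j}=\frac1{1+a}-\frac{a\,\xi_j}{(1+a)^2}+\frac{a^2\xi_j^2}{(1+a)^2(1+\Lambda_j)}.
\]
The middle term has mean $0$ and the last is at most $\xi_j^2$. Starting from $\Lambda_0=1$, we conclude that $\Lambda=\Lambda_m$ satisfies $\E[1/(1+\Lambda)]\le\frac12+m\eta$. By Cauchy--Schwarz,
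\[
\bigl(\E|\Lambda-1|\bigr)^2\le\E[1+\Lambda]\cdot\E\Bigl[\frac{(\Lambda-1)^2}{1+\Lambda}\Bigr]
=2\,\E\Bigl[\Lambda-3+\frac4{1+\Lambda}\Bigr]\le8m\eta.
\]
Let $T$ be the indicator that the algorithm outputs ``planted''. Since $\E[\Lambda]=1$, its probability of success is
\[
\tfrac12\E[1-T]+\tfrac12\E[\Lambda T]
=\tfrac12+\tfrac12\E\bigl[(\Lambda-1)(T-\tfrac12)\bigr]
\le\tfrac12+\tfrac14\E|\Lambda-1|\le\tfrac12+\sqrt{m\eta/2}.\qedhere
\]
\end{proof}

\section{Discussion and open problems}

The proof uses only three properties of the centered likelihood ratio of a sample: it depends on $k$ random coordinates of $\sigma$, it has no terms of degree below $r$, and its second moment is bounded. In particular, $Q$ may vary with the tuple of variables, as long as each choice is $(r-1)$-wise uniform. We end with two questions.
\begin{enumerate}
\item Corollary~\ref{cor:tight} determines the number of calls to $\MSAMPLE(L)$ for constant $L$. For even $r$ and $L=n^{r/2}$, our lower bound is $\Omega(n^{r/2})$ and the algorithm of \cite{FPV} makes $O(n^{r/2}\log^2n)$ calls. What is the true order?
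\item Theorem~\ref{thm:main} allows $k$ to grow with $n$. What is the optimal dependence on $k$?
\end{enumerate}

\end{document}
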